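\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathfrak A}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\SOTC}{\mathrm{SO}(\mathrm{TC})}
\newcommand{\EPSOTC}{\mathrm{SO}(\mathrm{2TC})[\exists]}
\newcommand{\EFO}{\exists\mathrm{FO}}

\title{A counting proof of the collapse of existential\\
second-order transitive-closure logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In second-order transitive-closure logic one can ask whether a tuple of
relations can be turned into another by a sequence of definable steps.
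Ferrarotti, Van den Bussche and Virtema proved that the purely existential
fragment $\EPSOTC$ of this logic is no more expressive than existential
first-order logic. We give a short, self-contained proof of their theorem. If
the formula defining a step has $r$ atoms involving the relations being
changed, then each inner position of a shortest path can be filled by at least
a $2^{-r}$ fraction of all states, and no state can fill two positions. Hence
$2^r+1$ steps suffice, and the transitive closure can be unfolded. This bound
is optimal up to a factor $O(\sqrt r)$.
\end{abstract}

\section{Introduction}

A formula with free relation variables $\vec X$ and $\vec X'$ defines a
directed graph whose nodes, called \emph{states}, are tuples of relations.
Adding to second-order logic an operator for reachability in such graphs yields
the logic $\SOTC$, which expresses exactly the $\mathrm{PSPACE}$ properties of
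finite structures~\cite{HP84}. Much of this power rests on universal
quantification, by which one step can control the whole of the next state.

\begin{example}
Over a graph $(V,E)$, compare the formulas
\begin{align*}
\theta_1 &:= \forall y\,\bigl(X'(y)\leftrightarrow
   (X(y)\lor\exists x\,(X(x)\land E(x,y)))\bigr),\\
\theta_2 &:= \exists x\,\exists y\,\bigl(X(x)\land E(x,y)\land X'(y)\bigr).
\end{align*}
Iterating $\theta_1$ performs a breadth-first search, which may take $|V|-1$
steps. The formula $\theta_2$ seems to move a token along an edge, but it cannot
prevent further tokens from appearing. Any path with at least two steps can
therefore be replaced by one whose only inner state is $V$.
\end{example}

Ferrarotti, Van den Bussche and Virtema~\cite{FVV18} showed that this weakness
is general. Their fragment $\EPSOTC$ admits negated atoms, existential
quantifiers of both orders, and arbitrarily nested positive $\TC$-operators that
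bind only relation variables. They proved that it collapses to existential
first-order logic, $\EFO$. That theorem is our subject; the results
of~\cite{FVV18} on the monadic fragment are independent of it.

The difficulty is to bound the number of steps independently of the structure.
The proof in \cite[Section~4]{FVV18}, the only one we know of, examines the
tuples of elements that witness the steps of a long path. It passes to tuples
of one quantifier-free type and extracts a sunflower-like family from them by an
iterated pigeonhole argument. It then selects a member that overlaps suitably
with an earlier witness, and glues two states together to obtain a shortcut.
Three notions of compatibility between tuples keep track of the overlaps, and
the resulting bound is left implicit.

We make two contributions.
\begin{enumerate}
\item We replace that entire argument by one count of states. The new proof
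uses no types, extracts no subsequences, and never compares two witness tuples.
It gives the explicit bound $2^r+1$, where $r$ is the number of atoms involving
$\vec X$ or $\vec X'$, whatever the arities and the number of quantifiers.
\item We show that little is lost by counting in this way, since
$\Omega(2^r/\sqrt r)$ steps can be necessary.
\end{enumerate}

The principle behind the count is classical: a Boolean cube contains at most
$2^r$ disjoint subcubes of codimension at most $r$. It underlies Kraft's
inequality for prefix codes and Tuza's inequality for pairs of
sets~\cite{Tuza87}. Our contribution is to apply it to the positions of a
shortest path. A related bound in verification limits the diameter of a
propositional transition system by the number of terms in a disjunctive normal
form of its transition relation~\cite[Section~6.2]{FSSW22}. In our setting that
number can grow with the domain, so we use the width of the terms instead. Once
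paths are bounded, we finish as in~\cite{FVV18}, by unfolding the operator and
removing relation quantifiers. That these quantifiers can be removed is a known
fact, attributed in~\cite{FVV18} to Rosen~\cite{Rosen99}; we include its short
proof.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:collapse} contains
the whole proof of the collapse. Section~\ref{sec:lower} gives the lower bound,
and Section~\ref{sec:conclusion} raises two questions.

\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{FVV18}. A structure $\mA$ has a finite nonempty
domain $A$ and interprets finitely many first-order variables by elements and
finitely many relation variables by relations of the appropriate arity. We write
$\vec Y^{\mA}$ for the value of $\vec Y$, and $\mA[\vec R/\vec X]$ for the
structure that results from assigning $\vec R$ to $\vec X$. Formulas may have
free variables of both orders. Two formulas are \emph{equivalent} if they agree
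on every structure that interprets their free variables. A \emph{literal} is an
atom $x=y$ or $X(\vec x)$, or the negation of one.

\begin{definition}\label{def:syntax}
The logic $\EPSOTC$ is generated from the literals $\lambda$ by
\[
\varphi ::= \lambda \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid
\exists x\,\varphi \mid \exists X\,\varphi \mid
[\TC_{\vec X,\vec X'}\,\varphi](\vec Y,\vec Y').
\]
Here $\vec X,\vec X',\vec Y,\vec Y'$ are tuples of relation variables with the
same sequence of arities. The variables listed in $\vec X,\vec X'$ are pairwise
distinct, and the operator binds them in $\varphi$. Omitting the last two rules
gives $\EFO$.
\end{definition}

In~\cite{FVV18} negation is allowed anywhere, provided that every existential
quantifier and every $\TC$-operator lies under an even number of negations.
De Morgan's laws bring such a formula into the form above. Since domains are
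nonempty, every $\EFO$-formula has an equivalent \emph{prenex form}
$\exists\vec x\,\psi$ with $\psi$ quantifier-free.

\begin{definition}
Let $\varphi=[\TC_{\vec X,\vec X'}\,\theta](\vec Y,\vec Y')$, and let $\mA$
interpret its free variables. A \emph{state} is a tuple of relations on $A$ with
the arities of $\vec X$. For states $S$ and $T$, write
\[
S\to T \quad\text{if}\quad \mA[S/\vec X,\,T/\vec X']\models\theta.
\]
A \emph{path} with $m\geq1$ \emph{steps} is a sequence $S_0\to\dots\to S_m$.
Then $\mA\models\varphi$ means that there is a path from $\vec Y^{\mA}$ to
$(\vec Y')^{\mA}$. All other constructs have their usual meaning.
\end{definition}

\section{Existential SO(2TC) collapses by counting}\label{sec:collapse}

We first bound the length of paths. Let $\vec X=(X_1,\dots,X_t)$. A \emph{fact}
is a pair $(l,\vec a)$, where $1\leq l\leq t$ and $\vec a$ is a tuple over $A$
whose length is the arity of $X_l$. We identify a state $(R_1,\dots,R_t)$ with
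the set of facts $\{(l,\vec a)\mid\vec a\in R_l\}$. The states are then exactly
the subsets of the set $F$ of all facts.

\begin{lemma}\label{lem:short}
Let $\theta=\exists\vec x\,\psi$, where $\psi$ is quantifier-free and has $r$
atoms whose relation variable belongs to $\vec X$ or $\vec X'$. In any
structure, if there is a path from a state $S$ to a state $T$, then there is one
with at most $2^r+1$ steps.
\end{lemma}

\begin{proof}
Let $S_0\to\dots\to S_m$ be a shortest path from $S$ to $T$. For $0<i<m$,
consider the set of states that can stand in for $S_i$:
\[
C_i:=\{U\subseteq F\mid S_{i-1}\to U\to S_{i+1}\}.
\]

\emph{The sets $C_i$ are pairwise disjoint.} If $U\in C_i\cap C_j$ with $i<j$,
then
\[
S_0\to\dots\to S_{i-1}\to U\to S_{j+1}\to\dots\to S_m
\]
is a path with $m-(j-i)<m$ steps, a contradiction.

\emph{Each $C_i$ has at least $2^{|F|-r}$ members.} Fix a value of $\vec x$
witnessing $S_{i-1}\to S_i$, and one witnessing $S_i\to S_{i+1}$. Under the
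first, $\psi$ refers to $S_i$ only through its $\vec X'$-atoms; under the second,
only through its $\vec X$-atoms. Each of these atoms tests one fact, so together
they test a set $F_i$ of at most $r$ facts. If $U\cap F_i=S_i\cap F_i$, then
replacing $S_i$ by $U$ changes the truth value of no atom in either evaluation,
and so $U\in C_i$. There are $2^{|F|-|F_i|}\geq2^{|F|-r}$ such states $U$.

As there are $2^{|F|}$ states in all, $(m-1)\,2^{|F|-r}\leq2^{|F|}$. Thus
$m\leq2^r+1$.
\end{proof}

A path of bounded length can be described by quantifying its inner states. The
next lemma, which is standard, removes these quantifiers.

\begin{lemma}\label{lem:elim}
If $\theta\in\EFO$, then $\exists X\,\theta$ is equivalent to an $\EFO$-formula.
\end{lemma}

\begin{proof}
Put $\theta$ in prenex form, with its quantifier-free part in disjunctive normal
form. Since $\exists X$ commutes with $\exists x$ and distributes over $\lor$, it
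suffices to treat a formula
\[
\exists X\,\Bigl(\alpha\land\bigwedge_i X(\vec u_i)\land
\bigwedge_j\neg X(\vec v_j)\Bigr),
\]
where $\alpha$ is a conjunction of literals without $X$. This is equivalent to
$\alpha\land\bigwedge_{i,j}\vec u_i\neq\vec v_j$. Indeed, the inequalities are
necessary, and if they hold we may take for $X$ the set of values of the tuples
$\vec u_i$. Here $\vec u\neq\vec v$ stands for the disjunction of the
componentwise inequalities. Empty conjunctions and disjunctions are read as
$\exists z\,(z=z)$ and $\exists z\,(z\neq z)$, respectively.
\end{proof}

\begin{theorem}[Ferrarotti, Van den Bussche and Virtema]\label{thm:main}
The logics $\EPSOTC$ and $\EFO$ have the same expressive power.
\end{theorem}

\begin{proof}
As $\EFO$ is a fragment of $\EPSOTC$, we only need to translate each
$\EPSOTC$-formula into $\EFO$. We use induction on the grammar of
Definition~\ref{def:syntax}. Literals, $\land$, $\lor$ and $\exists x$ are
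available in $\EFO$, and Lemma~\ref{lem:elim} handles $\exists X$.

Let $\varphi=[\TC_{\vec X,\vec X'}\,\theta](\vec Y,\vec Y')$. By the induction
hypothesis we may assume that $\theta$ is an $\EFO$-formula in prenex form. Let
$r$ be as in Lemma~\ref{lem:short}, and put $k:=2^r$. Write
$\theta(\vec U,\vec V)$ for the result of simultaneously substituting
$\vec U,\vec V$ for $\vec X,\vec X'$ in $\theta$. Let $\vec Z_0:=\vec Y$, and let
$\vec Z_1,\dots,\vec Z_k$ be tuples of fresh, distinct variables with the arities
of $\vec X$. By Lemma~\ref{lem:short}, paths with at most $k$ inner states
suffice, so $\varphi$ is equivalent to
\[
\exists\vec Z_1\dots\exists\vec Z_k\ \bigvee_{n=0}^{k}
\Bigl(\theta(\vec Z_n,\vec Y')\land
\bigwedge_{i=1}^{n}\theta(\vec Z_{i-1},\vec Z_i)\Bigr).
\]
The disjunction is in $\EFO$, and Lemma~\ref{lem:elim} removes the relation
quantifiers one at a time, starting with the innermost.
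\end{proof}

\begin{remark}
The translation is effective, and it is also correct on infinite structures.
Finiteness was used only for the count in Lemma~\ref{lem:short}. If $F$ is
infinite, count just the subsets of the finite set
$F':=F_1\cup\dots\cup F_{m-1}$. Each $C_i$ contains at least $2^{|F'|-r}$ of
them, and the same bound follows.
\end{remark}

\section{Exponentially many steps are needed}\label{sec:lower}

This section plays no part in the proof of Theorem~\ref{thm:main}. It shows that
Lemma~\ref{lem:short} is close to optimal, already when a state is a single set.
The construction uses complementary pairs of sets, the familiar extremal example
for the set-pair theorem of Bollob\'as~\cite{Bol65}.

\begin{proposition}
For every even $r\geq2$ there are a formula $\theta$ as in
Lemma~\ref{lem:short}, a structure, and two states such that a shortest path
from the first to the second has $\binom{r}{r/2}-1$ steps.
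\end{proposition}

\begin{proof}
Let $n:=r/2$ and $A:=\{1,\dots,r\}$. List the $n$-element subsets of $A$ as
$B_1,\dots,B_N$, where $N=\binom rn$. Let $E$ consist of the $r$-tuples
$(\vec a,\vec b)$ such that, for some $i<N$, the tuple $\vec a$ enumerates
$A\setminus B_i$ and $\vec b$ enumerates $B_{i+1}$. With $X$ and $X'$ monadic,
put
\[
\theta:=\exists\vec x\,\exists\vec y\,\Bigl(E(\vec x,\vec y)\land
\bigwedge_{l=1}^{n}\bigl(\neg X(x_l)\land X'(y_l)\bigr)\Bigr).
\]
For $S,T\subseteq A$ we have $S\to T$ exactly when $S\subseteq B_i$ and
$B_{i+1}\subseteq T$ for some $i<N$. An inner state of a path thus contains one
$n$-element set and is contained in one, so it is among $B_1,\dots,B_N$.
Moreover, $B_i\to B_j$ holds exactly when $j=i+1$. Hence the only path from $B_1$
to $B_N$ is $B_1\to B_2\to\dots\to B_N$.
\end{proof}

Since $\binom{r}{r/2}=\Theta(2^r/\sqrt r)$, the bound $2^r+1$ is optimal up to a
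factor $O(\sqrt r)$.

\section{Conclusion}\label{sec:conclusion}

The collapse of $\EPSOTC$ comes down to one observation: an existential step is
certified by boundedly many facts, so each inner position of a shortest path
uses up a fixed share of the states. Two quantitative questions are not settled
by this argument.
\begin{enumerate}
\item Unfolding a $\TC$-operator can enlarge a formula exponentially, and the
cost recurs at each level of nesting. Is there a translation into $\EFO$ whose
size is bounded by an elementary function?
\item By Theorem~\ref{thm:main}, a fixed $\EPSOTC$-formula is no harder to
evaluate than a first-order one. What is the exact complexity of evaluation when
the formula is part of the input?
\end{enumerate}

\end{document}
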